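\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mF}{\mathfrak F}
\newcommand{\fin}{\mathfrak F_{\mathrm{fin}}}
\newcommand{\vc}{\mathfrak F_{\mathrm{vc}}}
\newcommand{\HH}{{\scriptstyle\mathbf H}}
\newcommand{\LH}{{\scriptstyle\mathbf{LH}}}
\newcommand{\hff}{\HH^{\mF}\mF}
\newcommand{\lhff}{\LH^{\mF}\mF}
\newcommand{\one}{\mathbf 1}

\title{Hierarchically Decomposable Groups without Intermediaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely presented group in the second level of Kropholler's hierarchy which does not belong to the Bredon hierarchy ${\scriptstyle\mathbf{LH}}^{\mathfrak F}\mathfrak F$, where $\mathfrak F$ is the class of finite or of virtually cyclic groups. This disproves both cases of a conjecture of Dembegioti, Petrosyan and Talelli. For the class of finite groups, we show that the two hierarchies do agree on groups whose finite subgroups have bounded length. We also extend the theorem of these authors on jump Bredon cohomology to ${\scriptstyle\mathbf{LH}}\mathfrak F$-groups, under a necessary condition that involves only the first level of the hierarchy.
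\end{abstract}

\maketitle

\section{Introduction}

In \cite{krop}, Kropholler defined the class $\HH\mF$ by closing a class of groups $\mF$ under actions on finite dimensional contractible complexes. Ordinary cohomology can be studied by induction over this class. For Bredon cohomology the induction breaks down, because the fixed point sets of such an action need not be contractible. Dembegioti, Petrosyan and Talelli \cite{DPT} therefore made their contractibility part of the definition, and described the resulting complexes as intermediaries.

\begin{defn}[\cite{DPT}]\label{def:hff}
Let $\mF$ be a subgroup closed class of groups. Then $\hff$ is the smallest class which contains $\mF$ and contains a group $G$ whenever $G$ acts on a finite dimensional complex $X$ such that all stabilizers lie in $\hff$ and $X^F$ is contractible for every $\mF$-subgroup $F$ of $G$. A group is in $\lhff$ if its finitely generated subgroups are in $\hff$.
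\end{defn}

Let $\fin$ and $\vc$ be the classes of finite and of virtually cyclic groups, and let $\mF$ be one of them. The main theorem of \cite{DPT} says that an $\lhff$-group $G$ with jump $\mF$-Bredon cohomology has a finite dimensional model for $E_{\mF}G$. Two conjectures are made there, for both choices of $\mF$. The first would imply the second.

\begin{conj}[{\cite[1.2]{DPT}}]\label{conj1}
$\HH\mF=\hff$.
\end{conj}

\begin{conj}[{\cite[1.3]{DPT}}]\label{conj2}
An $\LH\mF$-group $G$ with jump $\mF$-Bredon cohomology has a finite dimensional model for $E_{\mF}G$.
\end{conj}

There is a good deal of evidence for Conjecture \ref{conj1}. For $\mF=\fin$, the class $\hff$ is closed under extensions, amalgamated products, HNN-extensions and countable directed unions, and it contains the countable elementary amenable groups and the countable linear groups of characteristic zero \cite{DPT}. For $\mF=\vc$, Nucinkis and Petrosyan \cite{NP} showed that $\lhff$ contains all locally virtually soluble groups and many linear groups. Our main result is that the conjecture is nevertheless false, in both cases.

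\smallskip
\noindent\textbf{Theorem A} (Theorems \ref{chain} and \ref{fp}). There is a finitely presented group in $\HH_2\fin$ which does not belong to $\lhff$ for $\mF=\fin$ or for $\mF=\vc$.

\smallskip
Next, we show that for $\mF=\fin$ a counterexample needs finite subgroups of unbounded length.

\smallskip
\noindent\textbf{Theorem B} (Theorem \ref{bounded}). Let $\mF=\fin$. An $\HH\mF$-group whose finite subgroups have bounded length belongs to $\hff$.

\smallskip
By Theorem A, the main theorem of \cite{DPT} cannot be extended to $\LH\mF$ by identifying the two hierarchies. We extend it by a different argument, which removes the fixed point condition from every level except the first.

\smallskip
\noindent\textbf{Theorem C} (Theorem \ref{jump}). Let $\mF$ be $\fin$ or $\vc$ and let $G$ be an $\LH\mF$-group. Then $G$ has a finite dimensional model for $E_{\mF}G$ if and only if it has jump $\mF$-Bredon cohomology and its finitely generated $\HH_1\fin$-subgroups lie in $\hff$.

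\smallskip
We do not settle Conjecture \ref{conj2}. Theorem C reduces it to finitely generated $\HH_1\fin$-groups. For $\mF=\fin$ it is therefore a consequence of the conjecture of Kropholler and Mislin that every $\HH_1\fin$-group $G$ has a finite dimensional model for $\underline EG$ (see \cite{KM}, \cite{GN}). As far as we know, that conjecture is open.

Lastly, we describe the construction and its sources. A group generated by $n+1$ finite subgroups, any $n$ of which generate a finite group, fixes a point in every intermediary of dimension less than $n$. This use of Helly's theorem is well known (see \cite{farb}, \cite{bridson}). In \cite{six} it is applied to $p$-groups, and by Smith theory it then produces groups outside $\HH\fin$. We use many primes instead, and build such groups $W_n$ which still act without a fixed point on contractible complexes of dimension $8$. Here we rely on fixed point free actions of finite groups, which go back to Conner and Floyd \cite{CF} and were combined with graph products in \cite{LN} and \cite{LP}. We then place a quotient of each $W_{n+1}$ inside a quotient of $W_n$, by a variant of Pride's groups \cite{pride}, while keeping the dimension bounded. The resulting infinite descending chain is incompatible with Definition \ref{def:hff}. Embedding theorems were used earlier to separate the levels of $\HH\mF$ in \cite{JKL} and, with homological control, in \cite{FFS}. The proof of Theorem B follows the induction on length of \cite{KM} and \cite{luck}.

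\section{Notations and Preliminaries}

A \emph{complex} is a CW-complex. All actions are cellular, and the stabilizer of a cell fixes it pointwise. Every $G$-complex is $G$-homotopy equivalent to a simplicial $G$-complex of no larger dimension. The stabilizers of the latter are then contained in stabilizers of the former.

We set $\HH_0\mF=\mF$. For an ordinal $\alpha>0$, a group is in $\HH_\alpha\mF$ if it acts on a finite dimensional contractible complex with each stabilizer in $\HH_\beta\mF$ for some $\beta<\alpha$. The union of these classes is $\HH\mF$.

We write $cd_{\mF}(G)$ for the Bredon cohomological dimension of $G$ with respect to its $\mF$-subgroups. If it is finite, there is a model for $E_{\mF}G$ of dimension at most $\max\{3,cd_{\mF}(G)\}$ \cite[0.1]{LM}. The group $G$ has \emph{jump $\mF$-Bredon cohomology} if there is an integer $k$ such that every subgroup $H$ with $cd_{\mF}(H)<\infty$ has $cd_{\mF}(H)\leq k$. The \emph{length} of a finite group $F$ is the largest $l$ for which there is a chain $1=F_0<\dots<F_l=F$. We will need the following results.

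\begin{thm}[{\cite[5.4, 6.3, 6.5]{DPT}}]\label{dpt}
Let $\mF$ be $\fin$ or $\vc$.
\begin{enumerate}[(a)]
\item An $\lhff$-group $G$ has jump $\mF$-Bredon cohomology if and only if it has a finite dimensional model for $E_{\mF}G$.
\item The class $\hff$ is subgroup closed. If $\mF=\fin$, it is also extension closed.
\end{enumerate}
\end{thm}

The next three lemmas use standard techniques. We prove them in the form in which they are needed.

\begin{lem}\label{helly}
Let $n\geq2$. Suppose $G$ is generated by subgroups $F_0,\dots,F_n$, any $n$ of which generate a finite group. Let $X$ be a $G$-complex of dimension less than $n$ such that $X^F$ is acyclic for every finite subgroup $F$. Then $X^G\neq\emptyset$.
\end{lem}

\begin{proof}
Any intersection of at most $n$ of the subcomplexes $X^{F_i}$ is acyclic. If all $n+1$ of them have empty intersection, then by the Mayer--Vietoris spectral sequence their union has the homology of $S^{n-1}$. But $X=X^{1}$ is acyclic of dimension at most $n-1$, so it has no nonzero $(n-1)$-cycles.
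\end{proof}

\begin{lem}\label{join}
Suppose $G$ acts on a contractible complex $Y$ of dimension at most $e$, and each stabilizer $G_\sigma$ acts on a contractible complex $T_\sigma$ of dimension at most $d$. Then $G$ acts on a contractible complex of dimension at most $(d+1)(e+1)-1$, each stabilizer of which is conjugate into a stabilizer of some $T_\sigma$.
\end{lem}

\begin{proof}
We may assume that all the complexes are simplicial. Let $T=\bigsqcup G\times_{G_y}T_y$, where $y$ runs over representatives of the orbits of vertices of $Y$. It maps equivariantly onto the vertex set of $Y$ with contractible fibres. Let $X$ be the simplicial complex with the same vertices as $T$, whose simplices are the sets that map onto a simplex of $Y$ and meet each fibre in a simplex or in the empty set.

The dimension of $X$ is as claimed. The preimage of a closed simplex under $X\to Y$ is a join of contractible complexes. Hence $X\to Y$ is a homotopy equivalence by Quillen's fibre lemma. An element preserving a simplex of $X$ fixes its image in $Y$ pointwise. So it preserves, and therefore fixes, the part of the simplex in each fibre.
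\end{proof}

\begin{lem}\label{oliver}
Let $Q$ be a nontrivial finite group in which any two distinct Sylow subgroups intersect trivially. Then $Q$ acts on a contractible $3$-dimensional complex with stabilizers of prime power order.
\end{lem}

\begin{proof}
For each prime $p$ dividing $|Q|$, choose a Sylow $p$-subgroup $Q_p$. The group $\Gamma=N_Q(Q_p)/Q_p$ has order prime to $p$. So, for a Cayley graph $\Theta$ of $\Gamma$, the module $\mathrm H_1(\Theta;\Z_{(p)})$ is projective over $\Z_{(p)}\Gamma$. By Eilenberg's swindle, it becomes free once we add infinitely many free orbits of loops to $\Theta$. After multiplication by units of $\Z_{(p)}$, the elements of a basis are represented by loops. Attaching free orbits of $2$-cells along these gives a free $\Z_{(p)}$-acyclic $\Gamma$-complex $Y_p$ of dimension $2$.

Attach free orbits of $1$-cells and $2$-cells to $\bigsqcup_pQ\times_{N_Q(Q_p)}Y_p$ to obtain a simply connected $2$-complex $Y'$, and put $M=\mathrm H_2(Y')$. By the hypothesis, $Q_p$ acts freely on the cells outside $Y_p$. So there is an exact sequence
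$$0\to M\otimes\Z_{(p)}\to C_2\to C_1\to C_0\to0,\qquad C_i=C_i(Y',Y_p;\Z_{(p)}),$$
in which the $C_i$ are free $\Z_{(p)}Q_p$-modules. It follows that the Tate cohomology of every Sylow subgroup with coefficients in $M$ vanishes. As $M$ is $\Z$-free, it is a projective $\Z Q$-module \cite[VI.8]{brown}. After adding infinitely many free orbits of $2$-spheres to $Y'$, it is free. By the Hurewicz theorem we can now attach free orbits of $3$-cells along a basis, and the result is contractible.
\end{proof}

\section{Graph products with long edges}

In this section, we prove an asphericity lemma. For a group $H$, let $BH$ be the bar construction. Thus subgroups give subcomplexes, and subgroups with trivial intersection give subcomplexes that meet only in the base point.

Let $\Delta$ be a simplicial graph with vertex set $V$. Suppose each edge is declared \emph{short} or \emph{long}, the long edges are oriented, and
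\begin{equation}\label{tri}
\text{no triangle of $\Delta$ contains a long edge.}
\end{equation}
A \emph{short clique} is a finite set of vertices which are pairwise joined by short edges. Let $S$ and $A$ be groups. Let $C'$ and $D'$ be groups embedded in both $S$ and $A$, with $C'\cap D'=1$ in $A$. For each $u\in V$, take a copy $S_u$ of $S$.

For $V'\subseteq V$, we define a based complex $Z_{V'}$. Start with the union, inside $\prod_{u\in V}BS_u$, of the products $\prod_{u\in\sigma}BS_u$ over the short cliques $\sigma\subseteq V'$. Then, for each long edge from $u$ to $u'$ with $u,u'\in V'$, attach a separate copy of $BA$ along
$$BC'\vee BD'\subseteq BS_u\vee BS_{u'}.$$
If $V'$ contains no long edge, then $\pi_1Z_{V'}$ is the graph product of the groups $S_u$, $u\in V'$.

\begin{lem}\label{asph}
Each $Z_{V'}$ is aspherical. The inclusions $Z_{V''}\subseteq Z_{V'}$ for $V''\subseteq V'$, and the inclusions of the copies of $BA$, are $\pi_1$-injective.
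\end{lem}

\begin{proof}
We repeatedly use Whitehead's theorem: if two aspherical complexes meet in an aspherical subcomplex that is $\pi_1$-injective in both, then their union is aspherical and both are $\pi_1$-injective in it.

For a long edge $e$ from $u$ to $u'$, it shows that $Z_e$ is aspherical with fundamental group $A_e=S_u\ast_{C'}A\ast_{D'}S_{u'}$. This group contains $A$, and $S_u\cap S_{u'}=C'\cap D'=1$ in it. So it remains to prove the assertions about the complexes $Z_{V'}$. By compactness we may take $V'$ finite, and we use induction on $|V'|$.

Let $u\in V'$. Let $I$ and $J$ be the sets of vertices of $V'$ joined to $u$ by a short and by a long edge, respectively. Then $Z_{V'}$ is the union of $Z_{V'\smallsetminus\{u\}}$ and $Z_{I\cup J\cup\{u\}}$, and these meet in $Z_{I\cup J}$. By \eqref{tri}, the set $I$ contains no long edge, and no vertex of $J$ is adjacent to a vertex of $I\cup J$. Hence
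$$Z_{I\cup J}=Z_I\vee\bigvee_{j\in J}BS_j,\qquad Z_{I\cup J\cup\{u\}}=(BS_u\times Z_I)\cup\bigcup_{j\in J}Z_{\{u,j\}},$$
and any two pieces of the second union meet in $BS_u$. So $Z_{I\cup J\cup\{u\}}$ is aspherical. Its fundamental group is the free product of $S_u\times\pi_1Z_I$ and the groups $A_{\{u,j\}}$, amalgamated over $S_u$.

The subgroups $\pi_1Z_I$ and $S_j$, $j\in J$, lie in distinct factors and meet $S_u$ trivially. By the normal form theorem, they generate their free product. Thus $Z_{I\cup J}$ is $\pi_1$-injective in $Z_{I\cup J\cup\{u\}}$. By induction, it is also $\pi_1$-injective in the aspherical complex $Z_{V'\smallsetminus\{u\}}$. Therefore $Z_{V'}$ is aspherical and $Z_{V'\smallsetminus\{u\}}$ is $\pi_1$-injective in it. Since $u$ was arbitrary, the induction is complete.
\end{proof}

\section{The groups $W_n$}

Let $p_1<p_2<\cdots$ be the odd primes and let $N_n=p_1\cdots p_n$. We fix $n\geq2$ and omit it from the notation in this section.

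Let $C$ be the cyclic group of order $N=N_n$, written additively, and choose $c_i\in C$ of order $p_i$ for $1\leq i\leq n$. The group $Q=\{\pm1\}^C\rtimes C$ acts on the lattice $\Z^C$ by signed permutations of the coordinates. So
$$\Lambda=\Z^C\rtimes Q$$
acts transitively on $\Z^C$ by affine isometries of the maximum norm. It acts on $V=\Z^C\times\{1,2\}$ through the first factor. We call the second factor the \emph{colour}.

Let $R=8N+1$, and let $z\in\Z^C$ have coordinates $R,2R,4R,\dots,2^{N-1}R$ in some order. We define a $\Lambda$-invariant graph $\Delta$ on $V$ as follows.
\begin{itemize}
\item Distinct vertices $(x,i)$ and $(y,j)$ are joined by a short edge if $\|x-y\|_\infty\leq4$.
\item The long edges are the $\Lambda$-translates of the edge from $v=(0,1)$ to $w=(z,2)$. They go from $(x,1)$ to $(x+qz,2)$, where $x\in\Z^C$ and $q\in Q$.
\end{itemize}

\begin{lem}\label{edges}
The graph $\Delta$ satisfies \eqref{tri}, and $\Lambda$ permutes the long edges freely and transitively.
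\end{lem}

\begin{proof}
Since $\|qz\|_\infty>8$, no triangle has one long edge and two short ones. If two long edges share a vertex, their other ends have the same colour and differ by a nonzero vector of $R\Z^C$, so they are not adjacent. Finally, the coordinates of $z$ have distinct nonzero absolute values, so $z$ has trivial stabilizer in $Q$.
\end{proof}

Let $S$ be the symmetric group of degree $2^{26}N_{n+1}$. It is generated by three involutions $s_0,s_1,s_2$: take two whose product is a long cycle, and a transposition of two consecutive letters of that cycle.

Let $P$ be the graph product of copies $S_u$ of $S$, $u\in V$, with respect to the \emph{short} edges. For $V'\subseteq V$, the subgroup $P_{V'}$ generated by the $S_u$ with $u\in V'$ is a retract of $P$, and it is the graph product over $V'$. The group $\Lambda$ acts on $P$ by permuting the copies of $S$. We put
$$W=P\rtimes\Lambda.$$

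The cosets of the subgroups $P_\sigma$, for $\sigma$ a short clique, form the poset underlying a finite dimensional CAT(0) cube complex \cite{davis}. The group $W$ acts properly on the product of this complex with $\mathbb R^C$. Hence $W$ and all its subgroups lie in $\HH_1\fin$.

\begin{defn}
A subgroup of $W$ is \emph{thin} if it is conjugate into $P_{V'}\rtimes\Lambda'$, where $V'\subseteq V$ contains no long edge and $\Lambda'\leq\Lambda$ preserves $V'$.
\end{defn}

For example, $\Lambda$, its subgroup $C$, and the groups $S_u$ are thin. So is the free product $S_u\ast S_{u'}$ generated at two non-adjacent vertices.

Put $\tau=c_1+\dots+c_n$ and $\one=(1,\dots,1)\in\Z^C$. Let $a\in\Lambda$ replace the coordinate $x_0$ by $-x_0$, and let $b\in\Lambda$ replace $x_\tau$ by $1-x_\tau$. Both leave the other coordinates unchanged. Let $D\leq W$ be generated by $a$, $b$ and the six involutions
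$$s_j\in S_{(j\one,i)},\qquad j=0,1,2,\quad i=1,2.$$

\begin{prop}\label{gen}
\begin{enumerate}[(a)]
\item $D$ is a thin $2$-group of order at most $2^{26}$.
\item $W=\langle C,D\rangle$.
\item Any $n$ of the subgroups $D,\langle c_1\rangle,\dots,\langle c_n\rangle$ generate a finite group.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (c). If $D$ is omitted, we obtain $C$. Suppose $\langle c_i\rangle$ is omitted, and let $C^i$ be generated by the other $c_k$. Then $0\notin\tau+C^i$. So the box
$$\square=\{x\in\Z^C\;|\;|x_c|\leq2\text{ for all }c,\text{ and }x_c\geq-1\text{ for }c\in\tau+C^i\}$$
is preserved by $\Lambda'=\langle a,b,C^i\rangle$. It contains an affine basis, so $\Lambda'$ is finite. It also contains $0$, $\one$ and $2\one$, and $\sigma=\square\times\{1,2\}$ is a short clique. Hence $\langle D,C^i\rangle$ lies in the finite thin group $P_\sigma\rtimes\Lambda'$.

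For (a), note that $\langle a,b\rangle$ has order $4$ and changes only two coordinates. So the orbits of $0$, $\one$ and $2\one$ under it are disjoint. The conjugates of the six involutions under $\langle a,b\rangle$, of which there are at most $24$, therefore lie at distinct vertices of $\sigma$. Hence they commute, and (a) follows.

For (b), the conjugates of $a$ and $b$ under $C$ generate all the maps $t\mapsto\pm t+m$, $m\in\Z$, in each coordinate. So $\langle C,a,b\rangle=\Lambda$. As $\Lambda$ is transitive on the vertices of each colour, $\langle C,D\rangle$ contains $s_0,s_1,s_2\in S_u$ for every $u\in V$.
\end{proof}

In spite of Lemma \ref{helly}, the group $W$ acts with thin stabilizers in a dimension that does not depend on $n$.

\begin{prop}\label{eight}
$W$ acts with thin stabilizers on a contractible complex of dimension at most $8$, in which each of $C$, $D$, $S_v$ and $S_w$ fixes a vertex.
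\end{prop}

\begin{proof}
The Sylow $2$-subgroup $\{\pm1\}^C$ of $Q$ is normal. The other Sylow subgroups have prime order and are conjugate into $C$. So Lemma \ref{oliver} applies to $Q$. Through $W\to Q$, we obtain a contractible $3$-dimensional $W$-complex whose stabilizers are conjugate into $P\rtimes\Lambda_1$ or $P\rtimes\Lambda_2$, where
$$\Lambda_1=\Z^C\rtimes\{\pm1\}^C,\qquad\Lambda_2=\Z^C\rtimes C.$$
We claim that each $P\rtimes\Lambda_i$ acts on a tree with thin stabilizers.

Define $\phi:\Z^C\to\Z$ by $\phi(x)=x_0$ if $i=1$ and by $\phi(x)=\sum_cx_c$ if $i=2$. We regard $\phi$ also as a function on $V$. In both cases, $\Lambda_i$ acts on $\Z$ by isometries so that $\phi$ is equivariant. Along a short edge, $\phi$ changes by at most $4N$. Along a long edge it changes by a nonzero multiple of $R$, because a signed sum of $1,2,\dots,2^{N-1}$ is odd. Consider the sets
$$V_j=\{u\in V\;|\;|\phi(u)-j|\leq4N\},\qquad j\in\Z.$$
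None of them contains a long edge. Every short edge lies in one of them, and each vertex lies in $V_j$ for a nonempty interval of values of $j$.

Comparing presentations, we see that $P$ is the fundamental group of a line of groups with vertex groups $P_{V_j}$ and edge groups $P_{V_j\cap V_{j+1}}$. The action of $P$ on the Bass--Serre tree extends to $P\rtimes\Lambda_i$ by
$$\lambda\cdot gP_{V_j}=\lambda g\lambda^{-1}P_{V_{\lambda j}},$$
and similarly on edges. The stabilizers of the vertices and edges are conjugate to groups $P_{V'}\rtimes\Lambda'$, where $V'$ is $V_j$ or $V_j\cap V_{j+1}$ and $\Lambda'$ preserves $V'$. These are thin. Subdividing the edges to remove inversions proves the claim.

By Lemma \ref{join}, $W$ acts with thin stabilizers on a contractible complex of dimension at most $7$. Its join with the discrete set $W/C\sqcup W/D\sqcup W/S_v\sqcup W/S_w$ has the required properties.
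\end{proof}

Finally, we show that a group can be inserted along the long edges without affecting the thin subgroups.

\begin{prop}\label{fill}
Let $C'\leq S_v$ and $D'\leq S_w$ have coprime orders, and let $C'\ast D'\to A$ be a homomorphism which is injective on $C'$ and on $D'$. Then the homotopy pushout of
$$BW\longleftarrow B(C'\ast D')\longrightarrow BA$$
is aspherical. The group $A$ and all thin subgroups of $W$ inject into its fundamental group.
\end{prop}

\begin{proof}
By Lemma \ref{edges}, we can form the complex $Z=Z_V$ of Section 3. Let $Z^0\subseteq Z$ be the subcomplex obtained by leaving out the long edges. Both are aspherical by Lemma \ref{asph}, and $\pi_1Z^0=P$. Since $\Lambda$ is free and transitive on the long edges, $Z$ is the pushout of the $\Lambda$-spaces
$$Z^0\longleftarrow\Lambda\times(BC'\vee BD')\hookrightarrow\Lambda\times BA,$$
and $\Lambda$ fixes the base point. Therefore the Borel construction $E\Lambda\times_\Lambda Z$ is a model for the given homotopy pushout. It is aspherical with fundamental group $\pi_1Z\rtimes\Lambda$.

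By Lemma \ref{asph}, $A$ injects into $\pi_1Z$, and so does $P_{V'}=\pi_1Z_{V'}$ when $V'$ contains no long edge. Hence $P\rtimes\Lambda\to\pi_1Z\rtimes\Lambda$ is injective on thin subgroups.
\end{proof}

\section{$\HH\mF$-groups outside $\lhff$}

We now write $W_n$, $C_n$ and $D_n$ for the groups $W$, $C$ and $D$ of the previous section, and $X_n$ for the complex of Proposition \ref{eight}. By Proposition \ref{gen}(a) and Cayley's theorem, we can choose embeddings
$$C_{n+1}\to S_v\leq W_n,\qquad D_{n+1}\to S_w\leq W_n.$$
There is no circularity here, because the definition of $W_n$ involves only the numbers $N_n$ and $N_{n+1}$. Put $J_n=C_{n+1}\ast D_{n+1}$. Using these embeddings and the inclusions into $W_{n+1}$, we obtain a diagram
\begin{equation}\label{zigzag}
W_2\longleftarrow J_2\longrightarrow W_3\longleftarrow J_3\longrightarrow W_4\longleftarrow\cdots.
\end{equation}
Let $G_n$ be the colimit of the part of \eqref{zigzag} that begins with $W_n$, and let $G=G_2$.

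\begin{lem}\label{limit}
\begin{enumerate}[(a)]
\item The maps $G_{n+1}\to G_n$ are injective.
\item The map $W_n\to G_n$ is surjective, and it is injective on thin subgroups.
\item The homotopy colimit of the classifying spaces of \eqref{zigzag} is aspherical.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\leq m$, let $G_{n,m}$ be the colimit of the part of \eqref{zigzag} between $W_n$ and $W_m$. Let $Y_{n,m}$ be the corresponding homotopy colimit of classifying spaces, so that $\pi_1Y_{n,m}=G_{n,m}$. We show, by downward induction on $n$, that $Y_{n,m}$ is aspherical and that the thin subgroups of $W_n$ inject into $G_{n,m}$.

This is clear for $n=m$. For $n<m$, the groups $C_{n+1}$ and $D_{n+1}$ are thin in $W_{n+1}$, so they inject into $A=G_{n+1,m}$. They have coprime orders, and $Y_{n+1,m}\simeq BA$. Proposition \ref{fill} now gives the inductive step. It also shows that $G_{n+1,m}\to G_{n,m}$ is injective.

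Asphericity and injectivity pass to the direct limit over $m$. Finally, each $J_m\to W_{m+1}$ is surjective by Proposition \ref{gen}(b). So for $m\geq n$ the image of $W_{m+1}$ in $G_n$ is contained in the image of $W_m$, and $W_n\to G_n$ is surjective.
\end{proof}

\begin{thm}\label{chain}
The groups $G=G_2\geq G_3\geq\cdots$ have the following properties.
\begin{enumerate}[(a)]
\item Each $G_n$ is generated by two finite subgroups and contains a non-abelian free group.
\item If $G_n$ acts on a complex of dimension less than $n$ in which every finite subgroup has acyclic fixed point set, then it fixes a point.
\item $G$ acts on a contractible complex of dimension at most $8$ with stabilizers in $\HH_1\fin$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{limit}(b), Proposition \ref{gen} and Lemma \ref{helly}. The free subgroups are provided by the thin subgroups $S_u\ast S_{u'}$.

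For (c), let $T_n$ be the Bass--Serre tree of $J_n=C_{n+1}\ast D_{n+1}$. The two free factors fix vertices in $X_n$ and in $X_{n+1}$. So there are cellular maps $X_n\leftarrow T_n\to X_{n+1}$ which are equivariant with respect to the homomorphisms in \eqref{zigzag}. For a group $H$ in \eqref{zigzag}, let $X_H$ be the associated complex $X_n$ or $T_n$. Inducing along the homomorphisms $H\to G$, we obtain a diagram of $G$-complexes
$$G\times_{W_2}X_2\longleftarrow G\times_{J_2}T_2\longrightarrow G\times_{W_3}X_3\longleftarrow\cdots.$$
Let $X$ be the union of its double mapping cylinders. Then $\dim X\leq8$. By Lemma \ref{limit}, the stabilizers of each $X_H$ inject into $G$. So every stabilizer of $X$ is isomorphic to a subgroup of some $W_n$, and lies in $\HH_1\fin$.

It remains to show that $X$ is contractible. Let $K_H$ be the kernel of $H\to G$. It acts freely on $X_H$. With $EH$ the functorial model, consider the projections
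$$G\times_HX_H\longleftarrow G\times_H(EH\times X_H)\longrightarrow G\times_HEH.$$
On each component, they are the quotients by $K_H$ of equivariant maps between contractible free $K_H$-complexes. So they are homotopy equivalences. They are natural with respect to the arrows of \eqref{zigzag}. Hence $X$ is homotopy equivalent to the homotopy colimit of the spaces $G\times_HEH$. By van Kampen's theorem, this is the universal cover of the homotopy colimit of the spaces $BH$. It is contractible by Lemma \ref{limit}(c).
\end{proof}

\begin{cor}\label{notin}
Let $\mF$ be a subgroup closed class of groups which contains the finite groups and contains no non-abelian free group. Then no group containing $G$ belongs to $\lhff$.
\end{cor}

\begin{proof}
Let $\mathfrak Y$ be the class of groups that contain no copy of any $G_n$. By Theorem \ref{chain}(a), $\mF\subseteq\mathfrak Y$. Suppose $\Gamma$ acts on a finite dimensional complex $X$ as in Definition \ref{def:hff}, with stabilizers in $\mathfrak Y$. If $\Gamma$ contains some $G_n$, then it contains $G_m$ for some $m>\dim X$. By Theorem \ref{chain}(b), this subgroup lies in a stabilizer, which is a contradiction. So $\Gamma\in\mathfrak Y$.

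By minimality, $\hff\subseteq\mathfrak Y$. In particular $G\notin\hff$, and $G$ is finitely generated.
\end{proof}

This already disproves Conjecture \ref{conj1}. To obtain a finitely presented example, we combine Higman's rope trick \cite{higman} with the following theorem of Sapir \cite[1.1]{sapir}: \emph{a finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation.}

\begin{thm}\label{fp}
$G$ embeds in a finitely presented group $\widehat G\in\HH_2\fin$. For $\mF=\fin$ and for $\mF=\vc$, the group $\widehat G$ lies in $\HH\mF$ but not in $\lhff$.
\end{thm}

\begin{proof}
All the choices in the construction of \eqref{zigzag} can be made algorithmically. So $G$ has a presentation $\langle x_1,\dots,x_d\;|\;r_1,r_2,\dots\rangle$ with $j\mapsto r_j$ computable.

Let $E$ be the free group on $x_1,\dots,x_d,y,t$. The elements $u_j=r_jt^{-j}yt^j$ freely generate a subgroup of $E$, as one sees by killing the $x_i$. Let $E'$ be a second copy of $E$ and let
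$$L=\langle E,E'\;|\;u_j=u_j',\ j\geq1\rangle.$$
This presentation is recursive. It is aspherical, being that of an amalgam of two free groups along a basis of a subgroup. By Sapir's theorem, $L$ embeds in a group $K$ with a finite $2$-dimensional classifying space.

There is a homomorphism $\psi:L\to G$ which sends $x_i\in E$ to $x_i$ and kills $y$, $t$ and $E'$. Form the HNN-extension
$$\widehat G=\langle K\times G,\ s\;|\;s^{-1}(l,1)s=(l,\psi(l)),\ l\in L\rangle.$$
Consider the finite set of relations consisting of those of $K$, the commutators between generators of $K$ and of $G$, and the HNN-relations for the generators of $L$. They imply $s^{-1}u_js=u_jr_j$ and $s^{-1}u_j's=u_j'$, where $r_j$ is read in the generators of the factor $G$. Since $u_j=u_j'$ in $K$, they imply $r_j=1$. So $\widehat G$ is finitely presented.

The group $K\times G$ acts with stabilizers in $\HH_1\fin$ on the product of a $2$-dimensional model for $EK$ and the complex of Theorem \ref{chain}(c). Lemma \ref{join}, applied to the Bass--Serre tree of $\widehat G$, shows that $\widehat G\in\HH_2\fin$. The last assertion follows from $\HH\fin\subseteq\HH\vc$ and Corollary \ref{notin}.
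\end{proof}

\begin{remk}
For $\mF=\fin$, finite presentability cannot be strengthened to type $\mathrm{FP}_\infty$, because an $\HH\fin$-group $\Gamma$ of that type has a finite dimensional model for $\underline E\Gamma$ \cite{KM}. An example in $\HH_1\fin$ would disprove the Kropholler--Mislin conjecture.

Note also that $G$ contains free abelian groups of every finite rank. So it does not have jump Bredon cohomology, and it is not a counterexample to Conjecture \ref{conj2}.
\end{remk}

\section{Finiteness Properties}

We turn to the positive results. First, we show that the fixed point sets of finite subgroups of bounded length can always be made contractible. We use the fact that the quotient of a finite dimensional acyclic complex by a finite group is acyclic \cite[III.5.4]{bredon}.

\begin{prop}\label{repair}
Let $\Gamma$ act on a finite dimensional contractible complex $X$. Suppose there is an integer $l\geq0$ such that $X^F$ is contractible for every finite subgroup $F$ of length greater than $l$. Then $\Gamma$ acts on a finite dimensional complex $X'$ in which every finite subgroup has contractible fixed point set and every stabilizer has a finite orbit in $X$.
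\end{prop}

\begin{proof}
For a finite subgroup $F$, let $Z_F=(X/F)\ast(X/F)$. This complex is acyclic and simply connected, hence contractible. The normalizer $N_\Gamma(F)$ acts on it, with $F$ acting trivially, and each stabilizer has a finite orbit in $X$.

We construct finite dimensional $\Gamma$-complexes
$$X=X_{l+1}\subseteq X_l\subseteq\dots\subseteq X_0$$
such that $X_j^K$ is contractible for every finite subgroup $K$ of length at least $j$. To obtain $X_j$, attach to $X_{j+1}$, for every finite subgroup $F$ of length exactly $j$, the join $X_{j+1}^F\ast Z_F$ along $X_{j+1}^F$. The group $\Gamma$ acts on the result, permuting the joins as it permutes the subgroups $F$ by conjugation.

Let $K$ be finite of length at least $j$. Then $X_j^K$ is obtained from $X_{j+1}^K$ by attaching $X_{j+1}^{KF}\ast Z_F^K$ along $X_{j+1}^{KF}$, for each $F$ of length $j$ that is normalized by $K$. If $F\neq K$, then the finite group $KF$ contains $F$ properly, so its length exceeds $j$. In this case $X_{j+1}^{KF}$ and the join are both contractible, and the attachment does not change the homotopy type.

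Thus, if $K$ has length greater than $j$, then $X_j^K\simeq X_{j+1}^K$ is contractible. If $K$ has length $j$, then $X_j^K\simeq X_{j+1}^K\ast Z_K$ is contractible as well. The stabilizer of a new cell fixes a point of some $Z_F$, so it has a finite orbit in $X$. We can therefore take $X'=X_0$.
\end{proof}

When $X$ has finite stabilizers and the lengths are bounded, $X'$ is a model for $\underline E\Gamma$. This recovers the known case of the Kropholler--Mislin conjecture for bounded length (see \cite{KM}, \cite[1.10]{luck}). For arbitrary stabilizers we obtain the following.

\begin{thm}\label{bounded}
Let $\mF=\fin$. If $\Gamma\in\HH\mF$ and the finite subgroups of $\Gamma$ have bounded length, then $\Gamma\in\hff$.
\end{thm}

\begin{proof}
By transfinite induction, we may assume that $\Gamma$ acts on a finite dimensional contractible complex $X$ with stabilizers in $\hff$. Let $X'$ be given by Proposition \ref{repair}. Each stabilizer of $X'$ has a normal subgroup of finite index that fixes a point of $X$. So it lies in $\hff$ by Theorem \ref{dpt}(b). Hence $\Gamma\in\hff$.
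\end{proof}

Together with Theorem \ref{dpt}(a), this gives

\begin{cor}
Let $\Gamma$ be an $\LH\fin$-group such that, in each finitely generated subgroup, the finite subgroups have bounded length. Then $\Gamma$ has jump $\fin$-Bredon cohomology if and only if it has a finite dimensional model for $\underline E\Gamma$.
\end{cor}

Lastly, we show that for a group with jump Bredon cohomology, the fixed point condition matters only at the first level of the hierarchy.

\begin{thm}\label{jump}
Let $\mF$ be $\fin$ or $\vc$ and let $\Gamma\in\LH\mF$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ has a finite dimensional model for $E_{\mF}\Gamma$.
\item $\Gamma$ has jump $\mF$-Bredon cohomology, and every finitely generated $\HH_1\fin$-subgroup of $\Gamma$ lies in $\hff$.
\end{enumerate}
\end{thm}

\begin{proof}
If (a) holds, then every subgroup of $\Gamma$ lies in $\hff$ and has dimension at most $cd_{\mF}(\Gamma)$. This gives (b).

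Assume (b), and let $k$ be as in the definition of jump cohomology. We show by induction on $\alpha$ that every subgroup $H\in\HH_\alpha\mF$ of $\Gamma$ has $cd_{\mF}(H)\leq k$. This is clear for $\alpha=0$. For $\alpha>0$, the group $H$ acts on a finite dimensional contractible complex whose stabilizers $H_\sigma$ satisfy $cd_{\mF}(H_\sigma)\leq k$. They have models for $E_{\mF}H_\sigma$ of dimension at most $\max\{3,k\}$. By Lemma \ref{join}, $H\in\HH_1\mF$. A virtually cyclic group acts with finite stabilizers on a point or on a line, so a second application of Lemma \ref{join} gives $H\in\HH_1\fin$.

The finitely generated subgroups of $H$ are then in $\HH_1\fin$ too, so $H\in\lhff$ by (b). As $H$ has jump $\mF$-Bredon cohomology, Theorem \ref{dpt}(a) shows that $cd_{\mF}(H)$ is finite. Hence it is at most $k$.

In particular, every finitely generated subgroup $H$ of $\Gamma$ has a finite dimensional model for $E_{\mF}H$. So $\Gamma\in\lhff$, and Theorem \ref{dpt}(a) gives (a).
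\end{proof}

\begin{cor}
Let $\mF$ be $\fin$ or $\vc$. Conjecture \ref{conj2} holds if and only if it holds for finitely generated $\HH_1\fin$-groups. For $\mF=\fin$, it follows from the Kropholler--Mislin conjecture.
\end{cor}

\begin{proof}
Jump cohomology passes to subgroups, and a group $H$ with a finite dimensional model for $E_{\mF}H$ lies in $\hff$. Now apply Theorem \ref{jump}.
\end{proof}

\end{document}
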